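\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the isomorphism theorem\\ for Lie algebras of Atiyah algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski, Kotov and Poncin showed that, for Atiyah algebroids with connected reductive structure groups over connected manifolds, any isomorphism between the Lie algebras of sections is composed of a Lie algebroid isomorphism and an automorphism built from a divergence. We give a short, self-contained proof. After recovering the base manifold, we use the Leibniz rule to compute directly how far the isomorphism is from being linear over functions. The computation involves no structure theory of Lie algebras and no cohomology, and it proves the theorem for all transitive Lie algebroids.
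\end{abstract}

\noindent\textbf{MSC 2020}: 17B40, 17B66 (primary), 53D17, 55R10, 58H05 (secondary)

\section{Introduction}

In 1957, Atiyah \cite{At} described the connections of a principal $G$-bundle $P\to M$ as the splittings of an exact sequence of vector bundles
\[
0\to K\to A=TP/G\to TM\to 0 .
\]
The sections of $A$ are the $G$-invariant vector fields on $P$, so taking sections gives an exact sequence of Lie algebras
\[
0\to\cK\to\cA\to\X(M)\to 0 .
\]
In the language later introduced by Pradines \cite{Pr}, $A$ is a \emph{transitive Lie algebroid}, the \emph{Atiyah algebroid} of $P$, and the projection $\cA\ni a\mapsto\hat a\in\X(M)$ is its \emph{anchor}.

The space $\cA$ is both a real Lie algebra and a $\Ci(M)$-module. Grabowski, Kotov and Poncin \cite{GKP} asked what the first structure remembers of the second, and determined all Lie algebra isomorphisms when the structure groups are reductive. Their proof, the only one known to us, takes from \cite{GG} the fact that $\cA$ determines $M$. For semisimple groups, it classifies the maximal finite-codimensional ideals of $\cK$ and uses them to recognize the sections that vanish at a point. For reductive groups, it factors out the center of $K$, chooses a connection, and solves the resulting equation by means of the first cohomology of $\X(M)$ with values in $\Ci(M)$.
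\medskip

In this note, \emph{these steps are replaced by a direct comparison of two module structures}. The main tool is an invertible $\Ci(M)$-linear operator on $\cA$ that is a sum of brackets (Section 2, Lemma \ref{lemS}). It first gives a quick proof that an isomorphism $\Phi$ covers a diffeomorphism (Section 3, Theorem \ref{thBase}). It then shows that $fa-\Phi^{-1}(f\,\Phi a)=\hat a(f)\,r$ for a single central element $r$ (Section 4, Theorem \ref{thDefect}). A divergence cancels exactly this term (Section 5). From outside we use only textbook facts on manifolds and bundles. The result is the following.

\begin{theo}\label{thMain}
Let $A_i\to M_i$, $i\in\{1,2\}$, be transitive Lie algebroids, and fix a divergence $\dv$ on $M_1$. Every isomorphism $\Phi:\cA_1\to\cA_2$ of their Lie algebras of sections factors in exactly one way as $\Phi=\Phi_0\circ\Phi_1$, where $\Phi_0$ is induced by a Lie algebroid isomorphism $A_1\to A_2$ and
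\begin{equation}\label{eqMain}
\Phi_1(a)=a+\dv(\hat a)\,r
\end{equation}
with $r$ in the center of $\cA_1$. Every map \eqref{eqMain} with central $r$ is an automorphism of $\cA_1$.

If $M_1$ is connected and $A_1$ is the Atiyah algebroid of a principal bundle with connected structure group $G_1$, then the center of $\cA_1$ consists of the fundamental vector fields of the elements of the center $Z\g_1$ of the Lie algebra of $G_1$.
\end{theo}

The main theorem of \cite{GKP}, Theorem 1 there, is the case of two Atiyah algebroids with connected reductive structure groups over connected manifolds. We have not seen the non-reductive case in the literature.
\medskip

The reconstruction of a manifold from a Lie algebra of vector fields began with Shanks and Pursell \cite{SP}. Amemiya \cite{Am} and Grabowski \cite{Gr} represented points by subalgebras of finite codimension, Skryabin \cite{Sk} recovered the module structure of a Lie algebra of derivations by pure algebra, and Grabowska and Grabowski \cite{GG} treated Lie algebroids. Bundles were studied by Fukui \cite{Fu} (certain compact semisimple groups) and Lecomte \cite{Le} (vector bundles). The divergence term appears in the description by Grabowski and Poncin \cite{GP} of the automorphisms of the Lie algebra of first-order differential operators.

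We borrow from this literature in three places. Identities such as \eqref{eqSym} below are standard in it, see \cite{Am,Gr}. The results of Section 3 are known, and our proof follows the plan of \cite[Theorem 6]{GG} and \cite{Gr}, with Lemma \ref{lemS} in place of the double-bracket lemma of Skryabin used in \cite{GG}. Finally, conjugating multiplication operators by an isomorphism is a device used for differential operators in \cite{GP}, and again in \cite{LZ}. Our own contribution is the computation in Section 4.

\section{Transitive Lie algebroids and Atiyah algebroids}

We fix notation and prove two preliminary lemmas. A general reference is \cite{Ma}.

\begin{rem}
As in \cite{GKP}, manifolds are smooth, Hausdorff, second countable and of positive dimension. Lie algebras are real, and their isomorphisms are not assumed to be continuous.
\end{rem}

\subsection{Transitive Lie algebroids}

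A \emph{transitive Lie algebroid} is a vector bundle $A\to M$, together with a Lie bracket on $\cA=\Gamma(A)$ and a surjective bundle map $A\to TM$, $a\mapsto\hat a$, which preserves brackets of sections and satisfies the Leibniz rule
\begin{equation}\label{eqLeib}
[a,fb]=f[a,b]+\hat a(f)\,b .
\end{equation}
Here and below, $a,b\in\cA$ and $f,g,h\in\Ci(M)$. A \emph{Lie algebroid isomorphism} is a vector bundle isomorphism, over a diffeomorphism, that respects brackets and anchors. We call a $\Ci(M)$-linear map \emph{tensorial}.

Since surjective bundle maps split, every vector field is the anchor of a section. In particular, at any point of $M$ one of the functions $\hat a(f)$ is nonzero. The kernel $\cK=\{k\in\cA:\hat k=0\}$ is a Lie ideal and a submodule. By \eqref{eqLeib}, it contains the center of $\cA$, and
\begin{equation}\label{eqK}
[k,fa]=f[k,a]\qquad(k\in\cK).
\end{equation}
Using \eqref{eqLeib} twice, we also obtain
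\begin{equation}\label{eqSym}
[a,gb]-[ga,b]=\hat a(g)\,b+\hat b(g)\,a .
\end{equation}

\begin{lem}\label{lemS}
Let $n=\dim M$. There are $x_1,\dots,x_q\in\Ci(M)$ and $e_1,\dots,e_q\in\cA$ such that $\sum_j\hat e_j(x_j)=n$ and the map
\[
S:\cA\to\cA,\qquad Sb=\sum_j\bigl([e_j,x_jb]-[x_je_j,b]\bigr),
\]
is tensorial and bijective. Moreover, $Sk=nk$ for $k\in\cK$.
\end{lem}

\begin{proof}
Take an immersion $(x_1,\dots,x_q):M\to\R^q$. Its differential is an injective bundle map $TM\to M\times\R^q$, and so has a left inverse. This means that there are vector fields $X_j$ with $X=\sum_jX(x_j)X_j$ for all $X\in\X(M)$. Taking the trace of this identity gives $\sum_jX_j(x_j)=n$.

Choose $e_j$ with $\hat e_j=X_j$. By \eqref{eqSym}, $S=n\id+Q$, where $Qb=\sum_j\hat b(x_j)e_j$. The map $Q$ is tensorial and vanishes on $\cK$. As $Qb$ has the same anchor as $b$, we have $Q^2=Q$. Hence $S$ has the inverse $\frac1n\bigl(\id-\frac1{n+1}Q\bigr)$.
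\end{proof}

\subsection{Atiyah algebroids}

Let $P\to M$ be a principal $G$-bundle, let $\g$ be the Lie algebra of $G$, and write $\xi^P$ for the fundamental vector field of $\xi\in\g$. For $A=TP/G$, the algebra $\cA$ consists of the invariant vector fields on $P$, and $\cK$ of the vertical ones among them. Principal bundles enter our argument only through the next lemma.

\begin{lem}\label{lemCenter}
If $M$ and $G$ are connected, the center of $\cA$ is $\{\xi^P:\xi\in Z\g\}$.
\end{lem}

\begin{proof}
Central elements lie in $\cK$, so they are vertical. Given a basis $(\xi_\alpha)$ of $\g$, any vertical field can be written as $r=\sum_\alpha r_\alpha\xi_\alpha^P$ with $r_\alpha\in\Ci(P)$. Invariant fields commute with fundamental ones, so $[a,r]=\sum_\alpha a(r_\alpha)\xi^P_\alpha$ for $a\in\cA$. The invariant fields span every tangent space of the connected manifold $P$. Thus $r$ commutes with $\cA$ exactly when the $r_\alpha$ are constant, that is, when $r=\xi^P$ for some $\xi\in\g$. This field is invariant exactly when $\Ad(G)$ fixes $\xi$, which for connected $G$ means $\xi\in Z\g$.
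\end{proof}

\section{Lie algebras of transitive Lie algebroids}

We now recover the base manifold from the Lie algebra. For $m\in M$, the space
\[
\cA_m=\{a\in\cA:\hat a_m=0\}
\]
is a Lie subalgebra of codimension $n$. Since the anchor is onto, $\cA_m\subset\cA_{m'}$ holds only for $m=m'$.

\begin{prop}\label{propPoints}
Every proper Lie subalgebra $\cB\subset\cA$ of finite codimension lies in some $\cA_m$.
\end{prop}

\begin{proof}
The set $J=\{f\in\Ci(M):f\cA\subset\cB\}$ is a proper ideal of $\Ci(M)$. For $b\in\cB$ we have $\hat b(J)\subset J$, because $\hat b(f)a=[b,fa]-f[b,a]$.

The ideal $J$ has finite codimension. Indeed, $\cB'=\{b\in\cB:[b,\cA]\subset\cB\}$ has finite codimension in $\cA$, being the kernel of the action of $\cB$ on $\cA/\cB$. So the functions $f$ for which all the sections $fe_j$ and $fx_je_j$ lie in $\cB'$ form a subspace of finite codimension. For such an $f$ and any $a\in\cA$, Equation \eqref{eqSym} gives
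\[
f\,Sa=\sum_j\bigl([fe_j,x_ja]-[fx_je_j,a]\bigr)\in\cB .
\]
As $S$ is onto, $f\in J$.

Consequently, for every function $h$ there is a nonzero real polynomial $p$ with $p(h)\in J$. Taking for $h$ a proper function, we get an element of $J$ with compact zero set. If $J$ had no common zero, then by compactness finitely many of its elements would have none, and the sum of their squares would be an invertible element of $J$. So $J$ has a common zero $m$.

Suppose that $\hat b(h)(m)\ne0$ for some $b\in\cB$ and some function $h$. Choose $p\neq 0$ with $p(h)\in J$, and let $s$ be the multiplicity of $h(m)$ as a root of $p$. Applying $\hat b$ to $p(h)$ exactly $s$ times, we get an element of $J$ whose value at $m$ is $p^{(s)}(h(m))\,\bigl(\hat b(h)(m)\bigr)^s\neq0$. This contradiction shows that $\cB\subset\cA_m$.
\end{proof}

The next statement is the transitive case of \cite[Theorem 8]{GG}.

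\begin{theo}\label{thBase}
Let $A_i\to M_i$ be transitive Lie algebroids and $\Phi:\cA_1\to\cA_2$ a Lie algebra isomorphism. There is a unique diffeomorphism $\varphi:M_1\to M_2$ such that $\widehat{\Phi a}=\varphi_*\hat a$ for all $a\in\cA_1$.
\end{theo}

\begin{proof}
Given $m\in M_1$, Proposition \ref{propPoints} provides $y\in M_2$ with $\Phi(\cA_{1,m})\subset\cA_{2,y}$, and then $m'\in M_1$ with $\Phi^{-1}(\cA_{2,y})\subset\cA_{1,m'}$. It follows that $m=m'$ and that both inclusions are equalities. The same applies to $\Phi^{-1}$, so the relation $\Phi(\cA_{1,m})=\cA_{2,\varphi(m)}$ defines a bijection $\varphi:M_1\to M_2$. Any diffeomorphism as in the statement satisfies this relation, which gives uniqueness.

Put $\sigma(a)=\widehat{\Phi a}$, so that $\sigma:\cA_1\to\X(M_2)$ is a surjective Lie algebra homomorphism. Since $(f-f(m))a\in\cA_{1,m}$ for every $m$, we have
\begin{equation}\label{eqSigma}
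\sigma(fa)=(f\circ\varphi^{-1})\,\sigma(a)\qquad(f\in\Ci(M_1)).
\end{equation}
As $\sigma(a)$ can be chosen nonzero at any given point, $f\circ\varphi^{-1}$ is smooth for all $f$. Hence $\varphi^{-1}$ is smooth, and by symmetry so is $\varphi$. Now apply $\sigma$ to \eqref{eqLeib} and use \eqref{eqSigma}. After cancellation, this leaves
\[
\sigma(a)(f\circ\varphi^{-1})\cdot\sigma(b)=\bigl(\hat a(f)\circ\varphi^{-1}\bigr)\cdot\sigma(b).
\]
Since $\sigma(b)$ is an arbitrary vector field, $\sigma(a)=\varphi_*\hat a$.
\end{proof}

\section{Isomorphisms of Lie algebras of transitive Lie algebroids -- the module structures}

Let $\Phi:\cA_1\to\cA_2$ be as in Theorem \ref{thBase}. From now on we identify $M_2$ with $M=M_1$ by means of $\varphi$, so that $\widehat{\Phi a}=\hat a$, and we write $\cA$ and $\cK$ for $\cA_1$ and $\cK_1$. Transporting the module structure of $\cA_2$ gives a second module structure on $\cA$,
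\[
f*a=\Phi^{-1}(f\,\Phi a).
\]
The aim of this section is to compute the difference
\[
D_fa=fa-f*a .
\]

\begin{theo}\label{thDefect}
There is a central element $r\in\cA$ such that $D_fa=\hat a(f)\,r$ for all $f\in\Ci(M)$ and $a\in\cA$.
\end{theo}

We need three properties of the $\R$-linear maps $D_f$. First, $fa$ and $f*a$ have the same anchor, so $D_f$ takes its values in $\cK$. Second, the Leibniz rule of $\cA_2$ reads $[a,f*b]=f*[a,b]+\hat a(f)*b$, and subtracting it from \eqref{eqLeib} gives
\begin{equation}\label{eqD}
D_f[a,b]=[a,D_fb]-D_{\hat a(f)}b .
\end{equation}
Third, $(hg)*a=h*(g*a)$ gives
\begin{equation}\label{eqProd}
D_{hg}a=D_h(ga)+h*D_ga .
\end{equation}
Equation \eqref{eqD} describes $D_f$ on brackets, and Lemma \ref{lemS} writes every section as a sum of brackets. We combine these two facts, first on $\cK$ and then on $\cA$.

\begin{lem}\label{lemKernel}
Every $D_f$ vanishes on $\cK$.
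\end{lem}

\begin{proof}
Let $k\in\cK$. By \eqref{eqD}, $D_f[k,a]=[k,D_fa]$, that is, $D_f[a,k]=[D_fa,k]$. Since $D_fa\in\cK$, Equation \eqref{eqK} shows that
\begin{equation}\label{eqTens}
D_f[a,gk]=g\,D_f[a,k].
\end{equation}
Thus every term on the right of
\[
n\,D_fk=D_fSk=\sum_j\bigl(D_f[e_j,x_jk]-D_f[x_je_j,k]\bigr)
\]
is tensorial in $k$, and so $D_f$ is tensorial on $\cK$. As $[a,k]\in\cK$, it follows that
\[
\hat a(g)\,D_fk=D_f\bigl([a,gk]-g[a,k]\bigr)=D_f[a,gk]-g\,D_f[a,k],
\]
which is zero by \eqref{eqTens}. Since $a$ and $g$ are arbitrary, $D_fk=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thDefect}]
By Lemma \ref{lemKernel}, the last term of \eqref{eqProd} equals $h\,D_ga$. Hence \eqref{eqD}, \eqref{eqK} and \eqref{eqProd} with $h=\hat b(f)$ give
\begin{align*}
D_f[b,ga]&=[b,D_f(ga)]-D_{\hat b(f)}(ga),\\
D_f[gb,a]&=[gb,D_fa]-D_{\hat b(f)g}\,a=g[b,D_fa]-D_{\hat b(f)}(ga)-\hat b(f)\,D_ga .
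\end{align*}
Subtracting and using \eqref{eqSym}, we get
\begin{equation}\label{eqKey}
D_f\bigl(\hat a(g)\,b+\hat b(g)\,a\bigr)=[b,D_f(ga)]-g[b,D_fa]+\hat b(f)\,D_ga .
\end{equation}
The right-hand side is tensorial in $b$ by \eqref{eqK}, because $D_f$ has values in $\cK$. If we put $(a,g)=(e_j,x_j)$ and sum over $j$, the left-hand side becomes $D_fSb$. So $D_fS$ is tensorial, and therefore so is $D_f=(D_fS)S^{-1}$.

In particular, $[b,D_f(ga)]-g[b,D_fa]=\hat b(g)\,D_fa$, and \eqref{eqKey} reduces to
\[
\hat a(g)\,D_fb=\hat b(f)\,D_ga .
\]
Summing once more over $(a,g)=(e_j,x_j)$, we find
\[
D_fb=\hat b(f)\,r,\qquad\text{where}\quad r=\frac1n\sum_jD_{x_j}e_j .
\]
With this formula, \eqref{eqD} becomes
\[
[\hat a,\hat b](f)\,r=\hat b(f)\,[a,r]+\hat a(\hat b(f))\,r-\hat b(\hat a(f))\,r .
\]
Thus $\hat b(f)[a,r]=0$ for all $a$, $b$ and $f$, and $r$ is central.
\end{proof}

\section{Isomorphisms of Lie algebras of transitive Lie algebroids -- the divergence term}

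A \emph{divergence} on $M$ is an $\R$-linear map $\dv:\X(M)\to\Ci(M)$ such that
\[
\dv[X,Y]=X(\dv Y)-Y(\dv X),\qquad \dv(fX)=f\dv X+X(f).
\]
Any positive density $\mu$ defines one, by $L_X\mu=(\dv X)\mu$.

\begin{proof}[Proof of Theorem \ref{thMain}]
We keep the notation of Section 4. For central $r\in\cA$, put $\Psi_r(a)=a+\dv(\hat a)\,r$. Since $\hat r=0$, the map $\Psi_r$ preserves anchors and has the inverse $\Psi_{-r}$. By \eqref{eqLeib}, $[a,fr]=\hat a(f)r$, and in particular $[gr,fr]=0$. The first property of $\dv$ therefore gives
\[
[\Psi_ra,\Psi_rb]=[a,b]+\bigl(\hat a(\dv\hat b)-\hat b(\dv\hat a)\bigr)r=\Psi_r[a,b],
\]
so $\Psi_r$ is an automorphism. The second property gives $\Psi_{-r}(fb)=f\,\Psi_{-r}b-\hat b(f)r$, which for $b=\Psi_ra$ reads
\begin{equation}\label{eqPsi}
\Psi_r^{-1}(f\,\Psi_ra)=fa-\hat a(f)\,r .
\end{equation}

It remains to see for which central $r$ the map $\Phi_0=\Phi\circ\Psi_r^{-1}$ is induced by a Lie algebroid isomorphism. This map is bijective and preserves brackets and anchors, so by the uniqueness in Theorem \ref{thBase} such an isomorphism must cover the identity of $M$. It therefore exists if and only if $\Phi_0$ is tensorial, that is, if and only if
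\[
\Psi_r^{-1}(f\,\Psi_ra)=\Phi^{-1}(f\,\Phi a)\qquad\text{for all $f$ and $a$.}
\]
By \eqref{eqPsi}, this condition says that $D_fa=\hat a(f)\,r$ for all $f$ and $a$. Theorem \ref{thDefect} provides such an $r$, and there is only one, because the functions $\hat a(f)$ have no common zero. This proves that the factorization exists and is unique, with $\Phi_1=\Psi_r$. The last assertion of the theorem is Lemma \ref{lemCenter}.
\end{proof}

\begin{rem}
The element $r$ depends on $\Phi$ alone, but the two factors depend on the divergence. Adding a closed $1$-form $\alpha$ to $\dv$ composes $\Phi_1$ with the Lie algebroid automorphism $a\mapsto a+\alpha(\hat a)r$. Uniqueness must therefore be understood for a fixed divergence, as in the final theorem of \cite{GKP}.
\end{rem}

\begin{rem}
By Theorem \ref{thMain}, two transitive Lie algebroids are isomorphic as soon as their Lie algebras of sections are. Further, a central element of $\cA_1$ takes its values in the centers of the fibers of the Lie algebra bundle $K_1=\ker(A_1\to TM_1)$. If these centers vanish, then $r=0$ and $\Phi$ itself is induced by a Lie algebroid isomorphism. This includes the theorem of \cite{GKP} on semisimple structure groups.
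\end{rem}

\end{document}
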